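\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\sgn}{sgn}
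\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Chevalley formulae on Kac--Moody and spherical varieties]{Chevalley formulae for motivic Chern classes on Kac--Moody flag varieties and on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\lambda$-chain Chevalley formula for motivic Chern classes of Schubert cells for every Kac--Moody group and every integral weight. The case of dominant weights was conjectured by Mihalcea, Naruse and Su. We also determine exactly which reduced sequences of roots make the formula true. We then remove the homogeneity assumption, and obtain a Chevalley formula on any variety with finitely many orbits of a connected solvable group, in particular on any quasi-projective spherical variety. It is a finite sum over piecewise linear paths, weighted by local Hodge-theoretic invariants. We compute these invariants for all Kac--Moody Schubert varieties.
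\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex Kac--Moody group, not necessarily symmetrizable, with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. Each Schubert cell $X(w)^\circ\subset G/B$ has a motivic Chern class $MC_y(X(w)^\circ)$ in equivariant K-theory \cite{BSY,AMSS,FRW}, and each weight $\lambda$ gives a line bundle $\cL_\lambda=G\times^B\C_\lambda$. We study the coefficients in
\begin{equation}\label{E:chev}
\cL_\lambda\otimes MC_y(X(w)^\circ)=\sum_{u\le w}C^w_{u,\lambda}\,MC_y(X(u)^\circ).
\end{equation}

For $G$ of finite type, Mihalcea, Naruse and Su \cite[Theorem 1.1]{MNS} expressed these coefficients through the $\lambda$-chains of Lenart and Postnikov \cite{LP1}. They conjectured that their formulae remain true for Kac--Moody groups when $\lambda$ is dominant \cite[Conjecture 1]{MNS}, the case in which $\lambda$-chains had been defined \cite{LP2}. Their proof uses Ram's alcove walk formula \cite{Ram}, hence the Coxeter structure of the affine Weyl group, which is not available for infinite $W$.

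At $y=0$, Lenart and Shimozono \cite{LS} obtained Kac--Moody formulae for dominant and antidominant weights, and singled out the weights outside the Tits cone as a difficulty. Willems \cite{Wi} had given a different formula at $y=0$, depending on a reduced word for $w$ and with cancellations even for dominant weights. Related structure constants of Iwahori--Hecke algebras are computed by Hecke paths in \cite{BGR}, inside the Tits cone. Motivic Chern classes of affine Schubert cells are studied in \cite{SXZ}.

Our main result needs no hypothesis on $G$ or $\lambda$. A \emph{$\lambda$-sequence} is a totally ordered, usually infinite, family $(\beta_j)_{j\in\cI}$ of real roots in which each root $\gamma$ has signed multiplicity $\pa\lambda\gamma$. It is a \emph{$\lambda$-chain} if it satisfies the reflection condition \eqref{E:chain} below. This notion includes the chains of \cite{LP1} and of \cite{LP2}. The affine reflections $\hat r_j,\tilde r_j$ are defined in \eqref{E:refl}, and $n(J)=\#\{j\in J:\beta_j<0\}$.

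\begin{theorem}\label{T:main}
Let $G$ be any Kac--Moody group and $\lambda$ any integral weight.

\emph{(a)} There exists a reduced $\lambda$-chain.

\emph{(b)} For every $\lambda$-chain, reduced or not,
\begin{equation}\label{E:plus}
C^w_{u,\lambda}=\sum_J(-1)^{n(J)}(-1-y)^{|J|}(-y)^{\frac{\ell(w)-\ell(u)-|J|}{2}}\,e^{-w\hat r_{j_1}\cdots\hat r_{j_r}(-\lambda)},
\end{equation}
summed over $J=\{j_1<\dots<j_r\}\subset\cI$ with $w>ws_{\beta_{j_1}}>\dots>ws_{\beta_{j_1}}\cdots s_{\beta_{j_r}}=u$, and
\begin{equation}\label{E:minus}
C^w_{u,-\lambda}=\sum_J(-1)^{n(J)}(1+y)^{|J|}(-y)^{\frac{\ell(w)-\ell(u)-|J|}{2}}\,e^{-w\tilde r_{j_r}\cdots\tilde r_{j_1}(\lambda)},
\end{equation}
summed over $J$ with $u<us_{\beta_{j_1}}<\dots<us_{\beta_{j_1}}\cdots s_{\beta_{j_r}}=w$. Both sums are finite.

\emph{(c)} Conversely, if \eqref{E:plus} holds for a reduced $\lambda$-sequence and all $u,w$, even only modulo $(1+y)^3$, then the sequence is a $\lambda$-chain.
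\end{theorem}

In particular, \cite[Conjecture 1]{MNS} is true. Part (c) shows that the hypothesis on a reduced chain cannot be weakened, in finite type or otherwise.

The proof does not use alcoves. Each $\beta_j$ gives an operator, and \eqref{E:chain} says precisely that this operator intertwines two deformations of the left Demazure--Lusztig operators. On a Bruhat interval only finitely many of the operators act nontrivially, so the intertwining relations telescope. In finite type, the operators attached to the $\beta_j$ are the wall-crossings of \cite{SZZ} (compare \cite{LP1,MNS}), and the deformations appear in the left recursion of Koncki and Weber \cite{KW2}. The use of left operators to multiply by $\cL_\lambda$ is taken from \cite{MNS}. Sums over increasing Bruhat paths for infinite orders go back to Dyer \cite{Dy}.

One may next ask whether a Weyl group is needed at all. Our second result shows that it is not. Let a connected solvable group with maximal torus $T$ act on a variety $X$ with finitely many orbits, and let $\cL$ be an equivariant line bundle. Examples are Schubert varieties, toric and spherical varieties, and Schubert varieties of hyperplane arrangements. Orbits need not be simply connected, so we replace $W$ by the set $\cW$ of pairs $w=(O,\nu)$ of an orbit and a rank one local system of finite order on it. Each pair has a class $MC_y(w)$, which is $MC_y(O)$ for the trivial local system. Choose an eigensection of $\cL$ on each orbit, and let $\mu_w$ be its weight.

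\begin{theorem}\label{T:sph}
With the polynomials $R_{u,w}(t)\in\Z[y]$ defined in \eqref{E:Rpm} and \eqref{E:R},
\begin{equation}\label{E:paths}
\cL\otimes MC_y(w)=\sum e^{\sum_{p=0}^r(t_p-t_{p+1})\mu_{w_p}}\Bigl(\prod_{p=1}^rR_{w_p,w_{p-1}}(t_p)\Bigr)MC_y(w_r).
\end{equation}
The sum is over sequences $w=w_0,\dots,w_r$ in $\cW$ $(r\ge0)$, each orbit lying in the boundary of the preceding one, and rational numbers $1=t_0\ge t_1>\dots>t_r\ge t_{r+1}=0$. Only finitely many terms are nonzero. Moreover, the $K_T(pt)[y]$-span of the untwisted classes $MC_y(O)$ is stable under multiplication by $\cL$.
\end{theorem}

No smoothness of $X$ or positivity of $\cL$ is assumed. In this generality the classes may be linearly dependent, and $R_{u,w}(t)$ is read from a resolution of singularities. For Kac--Moody Schubert varieties we compute it combinatorially in Proposition \ref{P:compare}.

The proof follows the twisted motivic Chern classes of \cite{KW1} from $\cL^0$ to $\cL^1$. The principle that their jumps are governed by nearby cycles is known in Hodge theory; see \cite{Sc,DV}. Accordingly, \eqref{E:Rpm} has the shape of the Denef--Loeser formula for the motivic Milnor fibre \cite{DL}. The paths in \eqref{E:paths} are analogues of Lakshmibai--Seshadri paths, which for coordinate rings were extended beyond flag varieties in \cite{CFL}.

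\subsection*{Notation}
We follow \cite{Ku} for Kac--Moody groups. Put $\Lambda=X^*(T)$. The simple roots $\alpha_1,\dots,\alpha_l$ are linearly independent, and so are the simple coroots. The set of real roots is $\Phi$, and the roots of $B$ are positive. For $\beta>0$ we have $ws_\beta<w$ if and only if $w\beta<0$.

Varieties are complex. A variety with a group action is assumed to carry an equivariant ample line bundle. We write $K_T(X)$ for the Grothendieck group of equivariant coherent sheaves. For $G/B$ we take the direct limit over Schubert varieties.

\section{$\lambda$-chains for arbitrary weights}

\subsection{Definition}
Put $N_\circ(\gamma)=0$ for $\gamma>0$ and $N_\circ(\gamma)=1$ for $\gamma<0$.

\begin{defin}
A \textbf{$\lambda$-sequence} is a family $(\beta_j)_{j\in\cI}$ in $\Phi$, indexed by a totally ordered set, in which every root occurs finitely many times and
\[
\#\{j:\beta_j=\gamma\}-\#\{j:\beta_j=-\gamma\}=\pa\lambda\gamma\qquad(\gamma\in\Phi).
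\]
It is \textbf{reduced} if no root occurs together with its negative. Set
\[
N_j(\gamma)=N_\circ(\gamma)+\#\{k<j:\beta_k=\gamma\}-\#\{k<j:\beta_k=-\gamma\},\qquad d_j=N_j(\beta_j),
\]
and define $N_j^+$ in the same way with $k\le j$. The sequence is a \textbf{$\lambda$-chain} if
\begin{equation}\label{E:chain}
N_j(s_{\beta_j}\gamma)=N_j(\gamma)-\pa{\beta_j}\gamma\,d_j\qquad\text{for all }j\in\cI,\ \gamma\in\Phi\setminus\{\pm\beta_j\}.
\end{equation}
\end{defin}

All these functions satisfy $N(-\gamma)=1-N(\gamma)$. The affine reflections in Theorem \ref{T:main} are
\begin{equation}\label{E:refl}
\hat r_j(\mu)=s_{\beta_j}\mu-d_j\beta_j,\qquad \tilde r_j(\mu)=s_{\beta_j}\mu+(\pa\lambda{\beta_j}-d_j)\beta_j .
\end{equation}

To interpret \eqref{E:chain}, put $N_x(\gamma)=\lceil-\pa x\gamma\rceil$ for a point $x$. Expanding $s_\beta\gamma^\vee$ gives
\begin{equation}\label{E:wall}
\pa x\beta=-d\in\Z\quad\Longrightarrow\quad N_x(s_\beta\gamma)=N_x(\gamma)-\pa\beta\gamma\,d .
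\end{equation}
In finite type, apply this to a general point of the $j$-th wall of an alcove path. It shows that the $\lambda$-chains of \cite{LP1,MNS} are $\lambda$-chains in our sense, with the same $d_j$, $\hat r_j$ and $\tilde r_j$. For dominant $\lambda$, our $N_j$ is the counting function of \cite[Definition 4.1]{LP2}, and \eqref{E:chain} is a special case of the condition imposed there; see \cite[Lemma 4.3]{LP2}.

\begin{lemma}\label{L:reverse}
If $(\beta_j)$ is a $\lambda$-chain, then $(-\beta_j)$ with the opposite order is a $(-\lambda)$-chain. Its reflections $\hat r_j$ are the reflections $\tilde r_j$ of the original chain.
\end{lemma}

\begin{proof}
The functions of the new sequence are $\bar N_j(\gamma)=N_j^+(\gamma)-\pa\lambda\gamma$, so $\bar d_j=\pa\lambda{\beta_j}-d_j$. For $\gamma\ne\pm\beta_j$, condition \eqref{E:chain} gives $\bar N_j(s_{\beta_j}\gamma)=\bar N_j(\gamma)+\pa{\beta_j}\gamma\bar d_j$, as required.
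\end{proof}

\subsection{Existence}\label{S:exist}
We extend the lexicographic construction of \cite{LP1,LP2}.

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Order $\Q[\epsilon]$ by giving a polynomial the sign of its lowest nonzero coefficient. Ceilings make sense in this ordered ring. Let $x_\circ$ be the linear function on the rational span of the coroots with $\pa{x_\circ}{\alpha_i}=\epsilon^i$. It is injective, and $N_{x_\circ}=N_\circ$. Let $\cI$ be the set of pairs $(\beta,d)\in\Phi\times\Z$ with $\pa\lambda\beta>0$ and
\[
0<t(\beta,d):=\frac{d+\pa{x_\circ}\beta}{\pa\lambda\beta}<1 .
\]
Each such $\beta$ occurs exactly $\pa\lambda\beta$ times. At $x=x_\circ-t(\beta,d)\lambda$ we have $\pa x\beta=-d$. For $\gamma\neq\pm\beta$, the nonconstant part of $\pa x\gamma$ is
\[
\Bigl\langle x_\circ,\ \gamma^\vee-\tfrac{\pa\lambda\gamma}{\pa\lambda\beta}\beta^\vee\Bigr\rangle\neq0,
\]
so $\pa x\gamma\notin\Z$. Hence $t$ is injective on $\cI$, and we use it to order $\cI$. For $j=(\beta,d)$ put $\beta_j=\beta$. Counting the integers between $\pa{x_\circ}\gamma$ and $\pa x\gamma$ gives $d_j=d$, and $N_j(\gamma)=N_x(\gamma)$ for $\gamma\ne\pm\beta$. Now \eqref{E:wall} gives \eqref{E:chain}.
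\end{proof}

\section{Motivic Chern classes of Schubert cells}

\subsection{The motivic Chern transformation}
We use the following result; see \cite[Theorem 4.2]{AMSS} and \cite[\S2.3]{FRW}, and \cite[\S5.1]{KW2} for this formulation. Every morphism $V\to X$ of $T$-varieties has a class $MC_y[V\to X]\in K_T(X)[y]$. These classes are additive over decompositions of $V$ into $T$-stable locally closed subsets, commute with proper push-forward, and satisfy $MC_y[\mathrm{id}_X]=\lambda_y(\Omega^1_X)$ for smooth $X$.

A \emph{good compactification} of a smooth $V$ is a smooth $T$-variety $Z$, with a proper map $p:Z\to X$ extending the given one, such that $D=Z\setminus V$ is a simple normal crossing divisor. One exists by equivariant resolution. Write $\lambda_y(Z,D)=\lambda_y(\Omega_Z^1(\log D))$. Inclusion--exclusion and the exact complexes $0\to\Omega_Z^a(\log D)(-D)\to\Omega^a_Z\to\bigoplus_i\Omega^a_{D_i}\to\cdots$ give the standard formula
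\begin{equation}\label{E:snc}
MC_y[V\to X]=p_*\bigl(\lambda_y(Z,D)\otimes\cO_Z(-D)\bigr).
\end{equation}

\subsection{Left Demazure--Lusztig operators}
Set $q=-y$ and $\tau=q^{1/2}-q^{-1/2}$, and let $\bK$ be the fraction field of $\Z[\Lambda][q^{1/2}]$. By the cell decomposition, $K_T(G/B)$ is free over $\Z[\Lambda]$. By localization it embeds in the $\bK$-vector space with basis the classes $\iota_w$ of the fixed points; see \cite[Chapter 5]{CG}. By triangularity, the elements
\[
m_w=q^{-\ell(w)/2}MC_y(X(w)^\circ)
\]
form another basis. We have $\cL_\lambda\otimes\iota_w=e^{w\lambda}\iota_w$. Hence $\cL_\lambda$ commutes with the semilinear operator $s_i^L(f\iota_w)=s_i(f)\iota_{s_iw}$, and so with
\[
S_i=q^{-1/2}\,\frac{1-qe^{-\alpha_i}}{1-e^{-\alpha_i}}\,s_i^L .
\]
For $k\in\Z$ put $g_i(k)=\tau e^{-k\alpha_i}/(1-e^{-\alpha_i})$. The left Demazure--Lusztig operator is $\mathcal T_i^L=q^{1/2}(S_i+g_i(0))$. The next lemma is \cite[Theorem 7.6]{MNSleft} in finite type; see \cite{SXZ} for affine type.

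\begin{lemma}\label{L:left}
For all $w\in W$ we have $S_im_w=m_{s_iw}-g_i\bigl(N_\circ(w^{-1}\alpha_i)\bigr)m_w$.
\end{lemma}

\begin{proof}
Let $s_iw>w$, and let $Z$ be a Bott--Samelson variety for $w$, with boundary $D$. It is a good compactification of $X(w)^\circ$. If $P_i$ is the minimal parabolic subgroup, then $P_i\times^BZ$ is a Bott--Samelson variety for $s_iw$. Its boundary consists of $P_i\times^BD$ and the fibre $D_0$ over the base point of $P_i/B$.

We compute \eqref{E:snc} by localization. The fixed points lie in two fibres. The fibre $s_iZ$ has conormal weight $-\alpha_i$. The fibre $D_0$ has conormal weight $\alpha_i$, which is also the weight of $\cO(-D_0)$, and its logarithmic normal form has weight zero. Thus
\[
MC_y(X(s_iw)^\circ)=\Bigl(\frac{1+ye^{-\alpha_i}}{1-e^{-\alpha_i}}\,s_i^L+\frac{(1+y)e^{\alpha_i}}{1-e^{\alpha_i}}\Bigr)MC_y(X(w)^\circ),
\]
that is, $m_{s_iw}=S_im_w+g_i(0)m_w$. Apply $S_i$ to this, and use $s_i(g_i(0))=-g_i(1)$ and $S_i^2=1-g_i(0)g_i(1)$. The result is $S_im_{s_iw}=m_w-g_i(1)m_{s_iw}$, which is the remaining case.
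\end{proof}

\section{Chevalley formulae for Kac--Moody flag varieties}

\subsection{Operator formula}
Fix a $\lambda$-sequence. Define $\bK$-linear operators by
\[
\sE m_w=e^{w\lambda}m_w,\qquad
\sB_jm_w=\begin{cases}e^{d_jw\beta_j}m_{ws_{\beta_j}}&\text{if }ws_{\beta_j}<w,\\0&\text{otherwise,}\end{cases}
\qquad \sR_j=1+\sgn(\beta_j)\,\tau\,\sB_j .
\]
For $z\in W$, the span of $\{m_u:u\le z\}$ is stable under all $\sR_j$, and only finitely many of them act nontrivially on it. So the product $\Pi$ of all the $\sR_j$, with smaller indices acting first, is well defined.

\begin{theorem}\label{T:operator}
For a $\lambda$-chain, multiplication by $\cL_\lambda$ equals $\sE\Pi$.
\end{theorem}

Fix $i$, and write $\alpha,s,g$ for $\alpha_i,s_i,g_i$. For a function $N:\Phi\to\Z$ define an $s$-semilinear operator by
\[
S^Nm_w=m_{sw}-g\bigl(N(w^{-1}\alpha)\bigr)m_w .
\]
Lemma \ref{L:left} says that $S^{N_\circ}=S_i$. Put $\sD_j=\sR_jS^{N_j}-S^{N_j^+}\sR_j$.

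\begin{lemma}\label{L:defect}
Consider any $\lambda$-sequence, and let $\beta=\beta_j$, $d=d_j$, $\gamma=w^{-1}\alpha$. If $\gamma\ne\pm\beta$ and $ws_\beta<w$, then
\begin{equation}\label{E:defect}
\sD_jm_w=\sgn(\beta)\,\tau\,e^{dw\beta}\Bigl(g\bigl(N_j(s_\beta\gamma)+\pa\beta\gamma d\bigr)-g\bigl(N_j(\gamma)\bigr)\Bigr)m_{ws_\beta}.
\end{equation}
In all other cases $\sD_jm_w=0$.
\end{lemma}

\begin{proof}
Drop the index $j$. The functions $N$ and $N^+$ agree away from $\pm\beta$, and
\[
N(\beta)=d,\quad N(-\beta)=1-d,\quad N^+(\beta)=d+1,\quad N^+(-\beta)=-d .
\]

Suppose $\gamma\ne\pm\beta$. Then $\sD m_w=\sgn(\beta)\tau(\sB S^N-S^{N^+}\sB)m_w$. Since $w\beta\ne\pm\alpha$, the roots $w\beta$ and $sw\beta$ have the same sign. If $ws_\beta>w$, then $\sB$ kills both $m_w$ and $m_{sw}$, and $\sD m_w=0$. Otherwise
\begin{align*}
\sB S^Nm_w&=e^{d\,sw\beta}m_{sws_\beta}-e^{dw\beta}g(N(\gamma))\,m_{ws_\beta},\\
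S^{N^+}\sB m_w&=e^{d\,sw\beta}m_{sws_\beta}-e^{d\,sw\beta}g(N(s_\beta\gamma))\,m_{ws_\beta}.
\end{align*}
As $sw\beta=w\beta-\pa\beta\gamma\alpha$, this gives \eqref{E:defect}.

Suppose $\gamma=\pm\beta$. Then $ws_\beta=sw$, and all the operators preserve the span of $m_w$ and $m_{sw}$. Replacing $(\beta,d,N,N^+)$ by $(-\beta,-d,N^+,N)$ keeps $\sB$ and inverts $\sR$, because $\sB^2=0$. So we may assume $\beta>0$. We use $g(k)-g(k+1)=\tau e^{-k\alpha}$. If $\gamma=\beta$, then $\sB m_w=0$ and
\[
\sR S^Nm_w=m_{sw}+\tau e^{-d\alpha}m_w-g(d)m_w=m_{sw}-g(d+1)m_w=S^{N^+}\sR m_w .
\]
If $\gamma=-\beta$, then $\sB m_w=e^{-d\alpha}m_{sw}$ and $\sB m_{sw}=0$. Hence
\begin{align*}
\sR S^Nm_w&=m_{sw}-g(1-d)\bigl(m_w+\tau e^{-d\alpha}m_{sw}\bigr),\\
S^{N^+}\sR m_w&=m_{sw}-g(-d)m_w+\tau e^{d\alpha}\bigl(m_w-g(d+1)m_{sw}\bigr).
\end{align*}
Both are equal to $(1-\tau g(1))m_{sw}-g(1-d)m_w$.
\end{proof}

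\begin{proof}[Proof of Theorem \ref{T:operator}]
We begin with two identities valid for any $\lambda$-sequence. Put $N_\infty(\gamma)=N_\circ(\gamma)+\pa\lambda\gamma$. Since $sw\lambda=w\lambda-\pa\lambda\gamma\alpha$ for $\gamma=w^{-1}\alpha$, we have
\begin{equation}\label{E:shift}
S^{N_\circ}\sE=\sE S^{N_\infty}.
\end{equation}

Take $z\in W$ with $sz<z$. The interval $[1,z]$ is stable under left multiplication by $s$, and such intervals cover $W$. Let $M_z$ be the span of the $m_u$ with $u\le z$. Let $\Phi_z$ be the finite set of roots $\beta$ for which $u,us_\beta\in[1,z]$ for some $u$. The operator $S^N$ preserves $M_z$, and its restriction depends only on $N|_{\Phi_z}$. Let $j_1<\dots<j_r$ be the indices with $\beta_j\in\Phi_z$; the other $\sR_j$ are trivial on $M_z$. On $\Phi_z$ we have $N_{j_1}=N_\circ$, $N^+_{j_p}=N_{j_{p+1}}$ and $N_{j_r}^+=N_\infty$. (If $r=0$, then $N_\circ=N_\infty$ there.) Therefore, on $M_z$,
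\begin{equation}\label{E:telescope}
\Pi S^{N_\circ}-S^{N_\infty}\Pi=\sum_{p=1}^r\sR_{j_r}\cdots\sR_{j_{p+1}}\,\sD_{j_p}\,\sR_{j_{p-1}}\cdots\sR_{j_1}.
\end{equation}

For a $\lambda$-chain every $\sD_j$ vanishes, by Lemma \ref{L:defect}. Thus $\sE\Pi$ commutes with every $S_i$. So does $\cL_\lambda$, and both operators multiply $m_{1}$ by $e^\lambda$. Since $m_{s_iw}=S_im_w+g_i(0)m_w$ when $s_iw>w$, they agree on every $m_w$ by induction on the length.
\end{proof}

\subsection{The $\lambda$-chain formula and its converse}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Expand $\sE\Pi m_w$. The nonzero terms correspond to the sets $J$ in \eqref{E:plus}. With $w_p=ws_{\beta_{j_1}}\cdots s_{\beta_{j_p}}$ and $u=w_r$, the term of $J$ is $(-1)^{n(J)}\tau^{|J|}e^\mu m_u$, where
\[
\mu=u\lambda+\sum_{p=1}^rd_{j_p}w_{p-1}\beta_{j_p}=-w\hat r_{j_1}\cdots\hat r_{j_r}(-\lambda).
\]
Since $\tau=q^{-1/2}(-1-y)$, Theorem \ref{T:operator} gives \eqref{E:plus}. Applying \eqref{E:plus} to the chain of Lemma \ref{L:reverse} replaces $n(J)$ by $|J|-n(J)$, and gives \eqref{E:minus}.
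\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
By (a) and (b), $\cL_\lambda$ preserves the free module with basis $(m_w)$ over $\Frac(\Z[\Lambda])[q^{\pm1/2}]$, as do all the other operators. The hypothesis says that $\sE\Pi\equiv\cL_\lambda$ modulo $\tau^3$. By \eqref{E:shift}, the left side of \eqref{E:telescope} then vanishes modulo $\tau^3$. Each $\sR_j$ is $1$ modulo $\tau$, and each $\sD_j$ is $\tau^2$ times an operator independent of $q$. Hence $\sum_j\sD_jm_w=0$ for every $w$ and every simple root $\alpha$.

Fix a root $\beta$ of the sequence and $\gamma\ne\pm\beta$. Choose $w$ such that $\alpha=w\gamma$ is simple. Condition \eqref{E:chain} for $\gamma$ is equivalent to the same condition for $s_\beta\gamma$. Replacing $(w,\gamma)$ by $(ws_\beta,s_\beta\gamma)$ if necessary, we may assume $ws_\beta<w$.

As the sequence is reduced, only the indices with $\beta_j=\beta$ contribute to the coefficient of $m_{ws_\beta}$ in $\sum_j\sD_jm_w$, and their $d_j$ are distinct. After multiplication by $1-e^{-\alpha}$, the contribution \eqref{E:defect} of $j$ has its exponents in $d_jw\beta+\Z\alpha$. These cosets are disjoint, since $w\beta$ and $\alpha$ are linearly independent. So each contribution vanishes, and this is \eqref{E:chain}.
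\end{proof}

\subsection{Positivity}
The positivity observed in \cite{MNS} for dominant weights has the following sharp local form.

\begin{corol}
For a Bruhat interval and a weight $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\pa\lambda\beta\ge0$ whenever $\beta>0$ and some pair $u<us_\beta$ lies in the interval.
\item For all $u,w$ in the interval, $C^w_{u,\lambda}$ is a sum of terms $e^\mu q^a(q-1)^b$ with $a,b\in\Z_{\ge0}$.
\end{enumerate}
\end{corol}

\begin{proof}
Assume (1) and use a reduced chain. Then $n(J)=0$ in every term of \eqref{E:plus}, which gives (2). Conversely, set all $e^\mu=1$ in $C^{us_\beta}_{u,\lambda}$. By \eqref{E:plus}, its derivative at $q=1$ is $\pa\lambda\beta$, and under (2) this derivative is nonnegative.
\end{proof}

\subsection{Parabolic case}
Let $P\supset B$ be a parabolic subgroup, and let $\ell(uW_P)$ be the minimal length in the coset $uW_P$.

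\begin{corol}
If $\lambda$ is a character of $P$ and $w$ is minimal in $wW_P$, then in $K_T(G/P)[y]$
\[
\cL_\lambda\otimes MC_y(X(wW_P)^\circ)=\sum_{u\le w}(-y)^{\ell(u)-\ell(uW_P)}\,C^w_{u,\lambda}\,MC_y(X(uW_P)^\circ).
\]
\end{corol}

\begin{proof}
Push-forward to $G/P$ commutes with the $\mathcal T_i^L$. For $s_i\in W_P$, the operator $\mathcal T_i^L$ multiplies the class of the base point by $-y$. Cells of minimal representatives map isomorphically. So $MC_y(X(u)^\circ)$ pushes forward to $(-y)^{\ell(u)-\ell(uW_P)}MC_y(X(uW_P)^\circ)$. Now apply the projection formula to \eqref{E:chev}.
\end{proof}

\section{Twisted motivic Chern classes}

We need a version of the classes of \cite{KW1} that is additive in the source. Fix a $T$-variety $X$ and an equivariant line bundle $\cL$ on it. From now on, equivariant structures are only required to exist for some finite cover of $T$, and classes lie in $K_T(X)\otimes_{\Z[\Lambda]}\Z[\Lambda\otimes\Q][y]$.

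\begin{defin}
Let $t\in\Q$. A \textbf{$t$-twist} on a $T$-variety $p:V\to X$ is an equivariant line bundle $\cN$ with an equivariant isomorphism $\cN^n\cong p^*\cL^{nt}$, where $n\ge1$ and $nt\in\Z$. We freely replace $n$ by a multiple. Given a good compactification $(Z,D)$ of $V$, let $\cN^\sharp$ be the line bundle on $Z$ whose local sections are the sections $\xi$ of $\cN$ such that $\xi^n$, as a rational section of $p^*\cL^{nt}$, vanishes along every component of $D$.
\end{defin}

For example, $\cO_V^\sharp=\cO_Z(-D)$. A $0$-twist $\cK$ on a variety $F$ is a local system of finite order, and $H_c^*(F,\cK)$ is a summand of the cohomology of the associated cyclic cover. With $\Gr^a$ the graded pieces of the Hodge filtration, put
\begin{equation}\label{E:chiy}
\chi_y(F,\cK)=\sum_{a,k}(-1)^k(-y)^a\dim\Gr^aH^k_c(F,\cK).
\end{equation}

The next lemma is a variant of the covering constructions of Esnault and Viehweg \cite[\S3]{EV}.

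\begin{lemma}\label{L:cover}
Let $(Z,D)$ be a good compactification of $V$, and let $\rho:V'\to V$ be an equivariant \'etale Galois cover with finite abelian group $\Gamma$. Write $\rho_*\cO_{V'}=\bigoplus_\chi\cK_\chi$ for the decomposition into eigensheaves, which are $0$-twists. There is a good compactification $(Z',D')$ of $V'$ and a proper extension $\delta:Z'\to Z$ of $\rho$ such that, for every twist $\cN$ on $V$,
\[
R\delta_*\bigl(\Omega^a_{Z'}(\log D')\otimes(\rho^*\cN)^\sharp\bigr)=\bigoplus_\chi\Omega^a_Z(\log D)\otimes(\cN\otimes\cK_\chi)^\sharp .
\]
\end{lemma}

\begin{proof}
The normalization of $Z$ in $V'$ is a toroidal embedding. Let $Z'$ be the resolution given by a $\Gamma$-invariant projective subdivision of its cone complex \cite{KKMS}. The torus acts on $Z'$, we have $D'=\delta^{-1}(D)$ as sets, and $\delta$ is locally monomial. Hence $\Omega^1_{Z'}(\log D')=\delta^*\Omega_Z^1(\log D)$, and it suffices to treat $a=0$.

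Since $K_{Z'}+D'$ is a pull-back, $(\rho^*\cN)^\sharp$ is numerically equivalent over $Z$ to $K_{Z'}+\Theta$, with $\Theta$ supported on $D'$ and having coefficients in $[0,1)$. As $\delta$ is generically finite, the higher direct images vanish by the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM}.

A $\chi$-eigensection of the direct image is a section $\xi$ of $\cN\otimes\cK_\chi$. For $n$ divisible by $|\Gamma|$, the section $\xi^n$ is pulled back from $Z$. It vanishes along all of $D'$ if and only if it vanishes along all of $D$. This identifies the direct image.
\end{proof}

\begin{prop}\label{P:twisted}
There are unique classes $MC_y(V,\cN)$, defined for all $T$-varieties $V\to X$ with a twist, such that:
\begin{enumerate}
\item they are additive over decompositions of $V$ into $T$-stable locally closed subsets;
\item $MC_y(V,\cN)=p_*\bigl(\lambda_y(Z,D)\otimes\cN^\sharp\bigr)$ for every good compactification of a smooth $V$.
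\end{enumerate}
For smooth $V$ they also satisfy:
\begin{enumerate}\setcounter{enumi}{2}
\item $MC_y(V',\rho^*\cN)=\sum_\chi MC_y(V,\cN\otimes\cK_\chi)$ for $\rho$ as in Lemma \ref{L:cover};
\item $MC_y(V\times F,\cN\boxtimes\cK)=\chi_y(F,\cK)\,MC_y(V,\cN)$ for a smooth $T$-variety $F$ with a $0$-twist $\cK$, where $V\times F$ maps to $X$ through $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness follows by stratifying $V$. For existence, let $\hat V$ and $\hat X$ be the complements of the zero sections in $\cN$ and $\cL^{nt}$. Let $z\in\C^*$ act on them by $z$ and $z^n$ respectively. The $n$-th power map $\hat V\to\hat X$ is $T\times\C^*$-equivariant. Let $h:K_{T\times\C^*}(\hat X)\to K_T(X)$ be induced by the exact functor which pushes a sheaf to $X$ and takes the sections homogeneous of degree $-1$. The class $h(MC_y[\hat V\to\hat X])$ is additive in $V$. We claim that for smooth $V$
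\begin{equation}\label{E:claim}
h\bigl(MC_y[\hat V\to\hat X]\bigr)=(1+y)\,p_*\bigl(\lambda_y(Z,D)\otimes\cN^\sharp\bigr).
\end{equation}
Dividing by $1+y$ then defines the required classes, and uniqueness makes them independent of $n$.

Let $(\hat Z,\hat D)$ be the pull-back of $(Z,D)$ to $\hat X$. Then $\lambda_y(\hat Z,\hat D)=(1+y)\lambda_y(Z,D)$, and $\hat V\to\hat Z\setminus\hat D$ is a cyclic \'etale cover. By \eqref{E:snc} and Lemma \ref{L:cover},
\[
MC_y[\hat V\to\hat Z]=(1+y)\,\lambda_y(Z,D)\otimes\bigoplus_\chi\cK_\chi^\sharp .
\]
A function of degree $-1$ on $\hat V$ is a section $\xi$ of $\cN$. Its $n$-th power is $\xi^n$ divided by the tautological nonvanishing section of $\cL^{nt}$ on $\hat Z$. So the degree $-1$ part of $\bigoplus\cK_\chi^\sharp$ is $\cN^\sharp$. This proves \eqref{E:claim}.

Property (3) follows from (2) and Lemma \ref{L:cover}. For (4), take a good compactification $(\bar F,E)$ of $F$ over a point. By the K\"unneth formula, the left side is $MC_y(V,\cN)$ times the character
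\[
\sum_{a,b}(-1)^by^a\,\bigl[H^b\bigl(\bar F,\Omega^a(\log E)\otimes\cK^\sharp\bigr)\bigr].
\]
Apply Lemma \ref{L:cover} to the cyclic cover $F'$ defined by $\cK$. By Deligne's theorem \cite{De} and duality, $H^b(\bar F',\Omega^a(\log E')(-E'))=\Gr^aH_c^{a+b}(F')$. So the group in the display is $\Gr^aH_c^{a+b}(F,\cK)$. A connected torus acts trivially on it, and the character is $\chi_y(F,\cK)$.
\end{proof}

\section{A Chevalley formula for varieties with finitely many orbits}

In this section $B=T\ltimes U$ is any connected solvable linear algebraic group, $X$ is a $B$-variety with finitely many orbits, and $\cL$ is $B$-equivariant.

\subsection{Classes of orbits}
In each orbit $O$ choose a point $x=x_O$ whose stabilizer is $T_x\ltimes U_x$ with $T_x\subset T$. This is possible because diagonalizable subgroups of $B$ are conjugate into $T$. Let $\Lambda_O\subset\Lambda$ be the lattice of characters trivial on $T_x$; these are the weights of the $B$-eigenfunctions on $O$.

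For $\nu\in\Lambda_O\otimes\Q$, an eigenfunction of weight $n\nu$ makes $\cK_\nu=\cO_O\otimes\C_\nu$ a $0$-twist, which depends only on $\nu$ modulo $\Lambda_O$. We set
\[
\cW=\{(O,\nu):\nu\in\Lambda_O\otimes\Q/\Z\},\qquad MC_y(O,\nu)=MC_y(O,\cK_\nu).
\]

Let $p:V\to O$ be a $B$-morphism, let $F=p^{-1}(x)$, and let $\cK$ be a $B$-equivariant $0$-twist on $V$. After replacing $T$ by a cover, $T_x$ acts on $H_c^*(F,\cK)$ through its component group. The characters of that group are elements $\nu\in\Lambda_O\otimes\Q/\Z$. Let $\chi_y(F,\cK)_\nu$ be the contribution of the $\nu$-isotypic part to \eqref{E:chiy}.

\begin{lemma}\label{L:fibre}
For every twist $\cN$ on $O$,
\[
MC_y(V,\cK\otimes p^*\cN)=\sum_\nu\chi_y(F,\cK)_\nu\,MC_y(O,\cK_\nu\otimes\cN).
\]
\end{lemma}

\begin{proof}
The map $U\to Ux$ has a $T_x$-equivariant section $\sigma$. To construct it, take a chain of $T_x$-stable subgroups from $U_x$ to $U$, each normal of codimension one in the next, and multiply $T_x$-stable one-parameter complements.

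Write $T=T_1\times T_x^\circ$, and put $\Gamma=T_1\cap T_x$ and $\tilde O=T_1\times Ux$. The map $(t_1,a,z)\mapsto t_1\sigma(a)z$ gives identifications
\[
O=\tilde O/\Gamma,\qquad V=(\tilde O\times F)/\Gamma,\qquad \cK=(\tilde O\times\cK|_F)/\Gamma,
\]
where $\gamma(t_1,a,z)=(t_1\gamma^{-1},\gamma a,\gamma z)$. Here $T_1$ acts on $t_1$, and $T_x^\circ$ acts on $(a,z)$.

In this form the assertion makes sense for any $T_x$-variety $F$, and is additive in $F$. So we may assume that $F$ is smooth, that $F'=F/\Gamma$ is connected, and that all points of $F$ have the same stabilizer $\Gamma_0\subset\Gamma$. The group $\Gamma_0$ acts on $\cK|_F$ by one character, the restriction of some $\nu_0$. Replacing $(\cK,\cN)$ by $(\cK\otimes p^*\cK_{-\nu_0},\cK_{\nu_0}\otimes\cN)$ changes neither side. Thus we may assume that $\cK|_F$ descends to a $0$-twist $\cK'$ on $F'$.

Now $\rho:V\to O\times F'$ is an \'etale cover with group $\Gamma/\Gamma_0$, and $\cK\otimes p^*\cN=\rho^*(\cN\boxtimes\cK')$. Its eigensheaves are $\cK_\nu\boxtimes\cK'_\nu$, where $\nu$ runs over the characters of $\Gamma/\Gamma_0$ and $\cK'_\nu$ is the $\nu$-isotypic part of the direct image of $\cO_F$. Since $H^*_c(F',\cK'\otimes\cK'_\nu)=H_c^*(F,\cK)_\nu$, the result follows from Proposition \ref{P:twisted}(3),(4).
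\end{proof}

\subsection{Changing the twist}
Characters of stabilizers extend to $B$, so $\cL$ has a nowhere vanishing $B$-eigensection $f_O$ on each orbit $O$. Fix one, of weight $\mu_O$. The section $f_O^{nt}$ makes $\cL_O^t=\cO_O\otimes\C_{t\mu_O}$ a $t$-twist. For $w=(O,\nu)$ put $\mu_w=\mu_O$ and
\[
M_w(t)=MC_y(O,\cK_\nu\otimes\cL^t_O).
\]
Thus $M_w(0)=MC_y(w)$ and $M_w(1)=\cL\otimes MC_y(w)$.

Choose a $B$-equivariant good compactification $\pi:Z\to X$ of $O$, with boundary $D=\bigcup D_i$. Let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=Z$, and let $D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i$. If $\varphi$ is an eigenfunction of weight $n\nu$, define
\[
\Delta_t=\tfrac1n\dv(\varphi)+t\dv(f_O)=\sum_i(c_i+tb_i)D_i,\qquad
\cN_t=\cO_Z(\lceil\Delta_t\rceil)\otimes\C_{\nu+t\mu_O}.
\]
Then $(\cK_\nu\otimes\cL_O^t)^\sharp=\cN_t(-D)$, so
\begin{equation}\label{E:Mt}
M_w(t)=\pi_*\bigl(\lambda_y(Z,D)\otimes\cN_t(-D)\bigr).
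\end{equation}
In particular $e^{-t\mu_w}M_w(t)$ is a step function of $t$. For small $\eta>0$ put
\[
M_w(t^\pm)=e^{\mp\eta\mu_w}M_w(t\pm\eta),\qquad I_t^\pm=\{i:\pm b_i>0,\ c_i+tb_i\in\Z\}.
\]
We have $\cN_t^n\cong\pi^*\cL^{nt}(n\lceil\Delta_t\rceil-n\Delta_t)$. Hence, for $I\subset I_t^\pm$, the bundle $\cN_t$ restricts to a $B$-equivariant $t$-twist on $D_I^\circ$, whose $\sharp$-extension to $D_I$ is $\cN_t(-\sum_{i\notin I}D_i)$. For $u=(O',\nu')$ we may therefore define
\begin{equation}\label{E:Rpm}
R^\pm_{u,w}(t)=\sum_{I\subset I_t^\pm}(1+y)^{|I|}\,\chi_y\bigl(D_I^\circ\cap\pi^{-1}(x_{O'}),\ \cN_t\otimes\pi^*\cL_{O'}^{-t}\bigr)_{\nu'}\ \in\Z[y].
\end{equation}

\begin{prop}\label{P:jump}
We have $M_w(t^\pm)=\sum_uR^\pm_{u,w}(t)\,M_u(t)$.
\end{prop}

\begin{proof}
The class $M_w(t^\pm)$ is obtained from \eqref{E:Mt} by twisting further by $\sum_{i\in I_t^\pm}D_i$. Before pushing forward, multiply by
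\[
1=\prod_{i\in I_t^\pm}\bigl([\cO_Z(-D_i)]+[\cO_{D_i}]\bigr)
\]
and expand. The residue sequence gives $\lambda_y(Z,D)|_{D_I}=(1+y)^{|I|}\lambda_y(D_I,D_I\setminus D_I^\circ)$. By Proposition \ref{P:twisted}(2) we obtain
\[
M_w(t^\pm)=\sum_{I\subset I_t^\pm}(1+y)^{|I|}\,MC_y(D_I^\circ,\cN_t).
\]
Decompose $D_I^\circ$ into the preimages of the orbits $O'$, and apply Lemma \ref{L:fibre} to each piece, with $\cN=\cL_{O'}^t$ and $\cK=\cN_t\otimes\pi^*\cL_{O'}^{-t}$.
\end{proof}

\subsection{The path formula}
In \eqref{E:Rpm}, the term $I=\emptyset$ is $\delta_{u,w}$. The other terms vanish unless $O'$ lies in the boundary of $O$. So the matrices $R^\pm(t)$ are unitriangular with finitely many nonzero entries in each column, and they are invertible over $\Z[y]$. Define
\begin{equation}\label{E:R}
R(0)=R^+(0),\qquad R(t)=R^-(t)^{-1}R^+(t)\quad(0<t<1),\qquad R(1)=R^-(1)^{-1}.
\end{equation}
If each $f_O$ extends to a section over $\overline O$, which can be arranged when $X$ is projective and $\cL$ is globally generated, then $R^-(t)$ is the identity and no inverse occurs.

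\begin{proof}[Proof of Theorem \ref{T:sph}]
In this proof, reset $M_w(0^-)=M_w(0)$ and $M_w(1^+)=M_w(1)$. Proposition \ref{P:jump} gives, for all $0\le t\le1$,
\[
M_w(t^+)-M_w(t^-)=\sum_{u\ne w}R_{u,w}(t)M_u(t^-).
\]
For fixed $w$, both sets $I_t^\pm$ are empty for all but finitely many $t\in[0,1]$. When they are empty, column $w$ of $R(t)$ is that of the identity. Adding up the jumps of the step function $e^{-t\mu_w}M_w(t)$, we get for $0\le t'\le1$
\begin{equation}\label{E:rec}
M_w(t'^-)=e^{t'\mu_w}MC_y(w)+\sum_{0\le t<t'}e^{(t'-t)\mu_w}\sum_{u\ne w}R_{u,w}(t)\,M_u(t^-).
\end{equation}
The same formula, with $t\le t'$ in the sum, computes $M_w(t'^+)$. Start from $M_w(1^+)=\cL\otimes MC_y(w)$ and substitute \eqref{E:rec} repeatedly. Each sum is finite, and the dimension of the orbit drops at each step. The result is \eqref{E:paths}.

For the last assertion, fix $(O,\nu)$. Apply Proposition \ref{P:jump} to the trivial line bundle, with $f_O=\varphi$ and $f_{O'}=1$ for $O'\neq O$. Then $M_{(O,0)}(1/n)=MC_y(O,\nu)$, while $M_u(t)=MC_y(u)$ on the other orbits. Adding the one-sided jumps on $[0,1/n]$ shows that $e^{-\nu}MC_y(O,\nu)-MC_y(O)$ is a combination of classes $MC_y(u)$ on smaller orbits. By induction, every $MC_y(w)$ lies in the $\Z[\Lambda\otimes\Q][y]$-span of the untwisted classes. By \eqref{E:paths}, so does $\cL\otimes MC_y(O)$. Finally, apply the $\Z[\Lambda]$-linear projection $\Z[\Lambda\otimes\Q]\to\Z[\Lambda]$ that kills the nonintegral exponents.
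\end{proof}

\subsection{Schubert varieties}
The Borel subgroup of a Kac--Moody group acts on each Schubert variety through a finite-dimensional quotient, so Theorem \ref{T:sph} applies. Here $\Lambda_O=0$, the index set lies in $W$, and $\mu_w=w\lambda$ for $\cL=\cL_\lambda$. The local invariants are as follows, with $x_\circ$ as in \S\ref{S:exist}.

\begin{prop}\label{P:compare}
For every weight $\lambda$ and every $t\in\Q$,
\[
R^\pm_{u,w}(t)=\sum(1+y)^r(-y)^{\frac{\ell(w)-\ell(u)-r}{2}}.
\]
The sum is over the paths $w>ws_{\gamma_1}>\dots>ws_{\gamma_1}\cdots s_{\gamma_r}=u$ in which the roots $\gamma_p>0$ satisfy $\pm\pa\lambda{\gamma_p}<0$ and $t\pa\lambda{\gamma_p}\in\Z$, and the ratios $\pa{x_\circ}{\gamma_p}/|\pa\lambda{\gamma_p}|$ strictly decrease.
\end{prop}

\begin{proof}
Put $N^t=N_{x_\circ+t\lambda}$, and define a linear map by $\Psi_t(m_w)=q^{-\ell(w)/2}e^{-tw\lambda}M_w(t)$. Return to the proof of Lemma \ref{L:left}, with $\gamma=w^{-1}\alpha_i>0$. The eigensection on $X(s_iw)^\circ$ has order $-\pa\lambda\gamma$ along $D_0$, this being the degree of $\cL_\lambda$ on the $T$-curve from $s_iw$ to $w$. Restricting to the fibre $s_iZ$ shows that its other orders are those of the eigensection on $X(w)^\circ$. So in \eqref{E:Mt} the contribution of $D_0$ acquires the factor $e^{-N^t(\gamma)\alpha_i}$, and
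\[
\Psi_t(m_{s_iw})=S_i\Psi_t(m_w)+g_i(N^t(\gamma))\Psi_t(m_w).
\]
In finite type this is the recursion of \cite{KW2}.

The construction of \S\ref{S:exist} and the identity \eqref{E:telescope} apply without change to the segment from $x_\circ+t'\lambda$ to $x_\circ+t\lambda$, with initial function $N^{t'}$ in place of $N_\circ$. They give an operator $\Pi_{t,t'}$ which fixes $m_1$ and satisfies $\Pi_{t,t'}S^{N^{t'}}=S^{N^t}\Pi_{t,t'}$ for every $i$. By induction on the length, the recursion above gives $\Psi_t=\Pi_{0,t}$ and $\Psi_{t'}=\Pi_{0,t}\Pi_{t,t'}=\Psi_t\Pi_{t,t'}$.

Take $t'=t\pm\eta$. For small $\eta$, the roots of this segment that act on $[1,w]$ are among the $-\gamma$ with $\gamma$ as in the statement. Each of the latter occurs once, with $d=t\pa\lambda\gamma$, and in the stated order. Its operator sends $m_z$ to $m_z-\tau e^{t(zs_\gamma\lambda-z\lambda)}m_{zs_\gamma}$ when $zs_\gamma<z$. Expand $\Psi_{t'}m_w=\Psi_t\Pi_{t,t'}m_w$ and compare with Proposition \ref{P:jump}. The $M_u(t)$ are linearly independent, since $\Psi_t$ is invertible, and the formula follows.
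\end{proof}

\appendix
\section{Two examples}

\begin{example}[A weight outside the Tits cone and its negative]
Take type $A_1^{(1)}$, with simple roots labelled $\alpha_0,\alpha_1$ and $\delta=\alpha_0+\alpha_1$. Let $\lambda=\varpi_1-\varpi_0$, and put $\beta^{(k)}=\alpha_1+k\delta$ for $k\in\Z$. The chain of \S\ref{S:exist} is
\[
\beta^{(0)},\beta^{(1)},\beta^{(2)},\dots\ \ \dots,\beta^{(-2)},\beta^{(-1)},
\]
with $d=0$ on the first half and $d=1$ on the second. For $w=s_1s_0s_1$, the sets $J$ in \eqref{E:plus}, listed by their values of $k$, are
\[
\emptyset,\quad\{2\},\quad\{0\},\quad\{0,-2\},\quad\{0,-1\},\quad\{1\},\quad\{0,-2,-1\}.
\]
Writing $[u]$ for $MC_y(X(u)^\circ)$, we obtain
\begin{align*}
\cL_\lambda\otimes[s_1s_0s_1]={}&e^{\lambda-\delta-\alpha_1}[s_1s_0s_1]+(q-1)e^{\lambda-\delta}[s_0s_1]+(q-1)e^{\lambda+\delta}[s_1s_0]\\
&-(q-1)^2e^{\lambda+\delta}\bigl([s_0]+[s_1]\bigr)+\bigl(q(q-1)e^\lambda+(q-1)^3e^{\lambda+\delta}\bigr)[1].
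\end{align*}
\end{example}

\begin{example}[An arrangement of lines]
Embed $V=\C^2$ in $(\mathbb P^1)^n$ by $n\ge3$ pairwise independent linear forms, and let $X$ be the closure. The group $\C^*\ltimes V$ has as orbits $V$, affine lines $A_1,\dots,A_n$, and a point $o$. Let $\cL=\cO(1,\dots,1)$, linearized so that $e^{\mu_V}=1$, $e^{\mu_{A_i}}=z^{n-1}$ and $e^{\mu_o}=z^n$.

A good compactification of $V$ is $\mathbb P^2$ blown up at $n$ points at infinity. The line at infinity $D_0$ is contracted to $o$, and $\dv f_V=nD_0+(n-1)\sum_{i\ge1}D_i$. For $0<k<n$, the bundle $\cN_{k/n}$ has degree $k$ on $D_0$. By \eqref{E:Rpm}, the nonzero off-diagonal entries are
\begin{gather*}
R_{o,A_i}(0)=1+y,\qquad R_{A_i,V}\bigl(\tfrac k{n-1}\bigr)=1+y\quad(0\le k\le n-2),\\
R_{o,V}(0)=(1+y)\bigl(1+(n-1)y\bigr),\qquad R_{o,V}\bigl(\tfrac kn\bigr)=(1+y)\bigl(k+1-n+(k-1)y\bigr)\quad(0<k<n).
\end{gather*}
At $y=0$, formula \eqref{E:paths} gives $\sum_{k=0}^{n-2}(k+1)z^k$ as the coefficient of the point class in $\cL\otimes MC_0(V)$. This is the character of the polynomials of degree at most $n-2$ on $V$.
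\end{example}

\end{document}
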